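\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\h}{\mathfrak h}
\newcommand{\B}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\mathbf p}
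\newcommand{\bz}{\mathbf z}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\pch}{\mathrm{pch}}
\newcommand{\uc}{\mathrm{UC}_1}
\newcommand{\step}{\mathrm{step}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of the PTASEP limit theorem]{A short proof of the limit theorem for periodic TASEP\\ with general initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baik, Liao and Liu proved that the multipoint distributions of the periodic totally asymmetric simple exclusion process have explicit limits on the relaxation time scale, whenever the initial profile converges to a periodic upper semicontinuous function. We give a short proof of this theorem, starting from the same finite-time formula.

The main step is an identity of Spitzer type: the logarithm of the energy function is a power series whose coefficients are given by expected extrema of random walk bridges relative to the initial profile. It is proved by moving one particle at a time, and it passes to the limit by an invariance principle. The summation by parts behind this identity also yields the hitting-time formula for the characteristic function.
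\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The long-time fluctuations of one-dimensional random growth are expected to be described by the KPZ fixed point, constructed in~\cite{MQR} as a scaling limit of the totally asymmetric simple exclusion process (TASEP). On a ring of length $L$, a different field appears at times of order $L^{3/2}$, the \emph{relaxation time scale}. For the periodic TASEP (PTASEP) with special initial conditions, one-point limits on this scale were found in~\cite{Pro,BL18} and multipoint limits in~\cite{BL19,BL21}. Baik, Liao and Liu~\cite{BLL} then treated all periodic upper semicontinuous initial profiles and used the limits to define the periodic KPZ fixed point.

In this paper we give a shorter and more elementary proof of their limit theorem.

\subsection{The limit theorem}

Let $0<N<L$ be integers. A \emph{configuration} is a strictly decreasing integer sequence $Y=(y_i)_{i\in\Z}$ with $y_{i+N}=y_i-L$. In the PTASEP started from $Y$, we have $\sx_i(0)=y_i$, and for each $i$ modulo $N$ the particles with labels in $i+N\Z$ jump together one site to the right at rate one, provided their target sites are empty. Throughout,
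\[
\rho:=\frac NL,\qquad \mu:=\frac{1-\rho}{\rho},\qquad \sigma:=\sqrt{\mu L}.
\]

\begin{defn}
Let $\uc$ be the set of one-periodic upper semicontinuous functions $\h:\R\to[-\infty,\infty)$ with $\h\not\equiv-\infty$. We write $\h_L\to\h$ if, for each $\alpha\in\R$,
\begin{equation}\label{eq:uc}
\limsup\h_L(\alpha_L)\le\h(\alpha)\ \text{ for all }\alpha_L\to\alpha,
\qquad
\liminf\h_L(\alpha_L)\ge\h(\alpha)\ \text{ for some }\alpha_L\to\alpha .
\end{equation}
\end{defn}

If $\h_L$ is linear between the points of a mesh whose width tends to zero, the second sequence can be taken in that mesh.

\begin{thm}[Particle positions]\label{thm:main}
Let $L\to\infty$ with $\rho=N_L/L$ in a compact subset of $(0,1)$. Start the PTASEP from configurations $Y_L=(y_i)$ such that
\[
\h_L(\alpha):=\sigma^{-1}\bigl(-y_{-\alpha N+1}-1+\alpha L\bigr)\longrightarrow\h(\alpha)\quad\text{in }\uc,
\]
where $y$ is interpolated linearly. Fix $\alpha_i,\beta_i\in\R$ and $\tau_i>0$ for $1\le i\le m$, and put $t_i:=\tau_iL^{3/2}/\sqrt{\rho(1-\rho)}$. Let $k_i,a_i$ be integers of the form
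\begin{equation}\label{eq:scaling}
k_i=\rho^2t_i-\alpha_{i,L}N,\qquad a_i=(1-2\rho)t_i+\alpha_{i,L}L-\beta_{i,L}\sigma,
\qquad \alpha_{i,L}\to\alpha_i,\quad \beta_{i,L}\to\beta_i .
\end{equation}
Then, with $\mathbb F^{(m)}_\h$ as in Definition~\ref{def:F},
\begin{equation}\label{eq:main}
\lim_{L\to\infty}\prob\Bigl(\bigcap_{i=1}^m\{\sx_{k_i}(t_i)\ge a_i\}\Bigr)
=\mathbb F_\h^{(m)}\bigl(\bbeta;(\alpha_i,\tau_i)_{i=1}^m\bigr).
\end{equation}
\end{thm}

The choice $k_i=\lfloor\rho^2t_i-\alpha_iN\rfloor$, $a_i=\lceil(1-2\rho)t_i+\alpha_iL-\beta_i\sigma\rceil$ gives~\cite[Theorem~1.3]{BLL}.

The height-function version~\cite[Theorem~1.4]{BLL} follows. In the \emph{periodic corner growth model}, $\mathsf H(\cdot,t):\Z\to\Z$ has increments $\pm1$ and satisfies $\mathsf H(x+L,t)=\mathsf H(x,t)+L-2N$. Each local minimum, together with its translates by $L\Z$, rises by $2$ at rate one. We interpolate $\mathsf H$ linearly in $x$.

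\begin{thm}[Height function]\label{thm:height}
Let $\rho,\alpha_i,\beta_i,\tau_i,t_i$ be as above, and put $x_i:=\alpha_iL+(1-2\rho)t_i$. Suppose that
$\mathfrak H_L(\alpha):=\bigl(\mathsf H(\alpha L,0)-(1-2\rho)\alpha L\bigr)/(-2\rho\sigma)$ converges to $\h$ in $\uc$. Then
\[
\lim_{L\to\infty}\prob\Bigl(\bigcap_{i=1}^m\Bigl\{\frac{\mathsf H(x_i,t_i)-(1-2\rho)x_i-2\rho(1-\rho)t_i}{-2\rho\sigma}\le\beta_i\Bigr\}\Bigr)
=\mathbb F_\h^{(m)}\bigl(\bbeta;(\alpha_i,\tau_i)_{i=1}^m\bigr).
\]
\end{thm}

The further properties of $\mathbb F_\h^{(m)}$ listed in~\cite[Theorem~1.5]{BLL} are neither used nor reproved here. Aggarwal, Corwin and Schmid~\cite{ACS} have obtained the limiting field in variational form by gluing directed landscapes. Their approach avoids exact periodic formulas, and for the explicit distributions it refers to~\cite{BLL}.

\subsection{Proof strategy and organization}

Like~\cite{BLL}, we start from the finite-time formula of Baik and Liu~\cite{BL21}. This is the only result about the PTASEP that we quote. It involves $Y$ through two ratios of $N\times N$ determinants, the energy function $\cE_Y$ and the characteristic function $\pch_Y$, and the problem is to find their limits.

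The hardest part of~\cite{BLL} concerns $\cE_Y$. There it is converted into a Fredholm determinant by a general identity, later extended in~\cite{LT} (see also~\cite{Pet}). The kernel is then shown to converge by local limit theorems, moderate deviation bounds and the hitting-time theorem of~\cite{MQR}. This needs a normalized profile, and the normalization is removed by proving that the limiting formula is shift invariant.

We use none of these steps. Moving one particle one site to the left multiplies $\cE_Y$ by a diagonal value of the Green's function of a killed random walk. Taking logarithms and adding up the moves gives
\begin{equation}\label{eq:intro}
\cE_{Y_L}=e^{\Lambda_{Y_L}-\Lambda_{\step}},\qquad
\Lambda_{Y_L}(z)=\sigma\sum_{n\ge1}\frac{z^n}{n}\,\E\Bigl[\max_{0\le t\le n}\bigl(\h_L(-t)-\B_L(t)\bigr);\ \B_L(n)=0\Bigr],
\end{equation}
where $\B_L$ is a rescaled random walk. A maximum is continuous under \eqref{eq:uc}, so the limit follows from the invariance principle for bridges. For $\pch_Y$ we give a short derivation of the hitting-time formula~\cite[Theorem~5.6]{BLL}, whose predecessors on the line are in~\cite{MQR,LL}. In that formula the starting height is integrated out, and hitting times are monotone in the starting height. This makes their convergence a deterministic matter.

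We have not found \eqref{eq:intro} in the literature, but its ingredients are classical. Substituting the roots of a polynomial into a generating function identity is the kernel method; see~\cite{BW}, and~\cite{KMSY} for lattice paths with periodic boundaries. Expanding the logarithm of a Green's function by cyclic shifts goes back to Spitzer~\cite{Spi} and is standard for loop measures~\cite[Chapter~9]{LaLi}. The expected maxima in the limit of \eqref{eq:intro} occur in the proof of~\cite[Corollary~3.2]{BLL}, where they serve to compare two normalizations of the limiting determinant. The one with $n=1$ appears in Mallick and Prolhac's formula~\cite{MP} for the late-time mean height.

Section~\ref{sec:limit} defines $\mathbb F^{(m)}_\h$, and Section~\ref{sec:limenergy} rewrites its energy factor. Section~\ref{sec:finite} states the finite-time formula. Section~\ref{sec:rep}, the core of the paper, proves the two random walk representations. Sections~\ref{sec:asym} and~\ref{sec:general} prove Theorem~\ref{thm:main}, and Section~\ref{sec:height} deduces Theorem~\ref{thm:height}.

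\section{The limiting multipoint distributions}\label{sec:limit}

This section restates the definitions of~\cite[Section~2]{BLL}. That they make sense will follow from our proofs. Let $\bz=(z_1,\dots,z_m)$ with $0<|z_m|<\dots<|z_1|<1$, and set $z_0=z_{m+1}=0$ and $\tau_0=\alpha_0=\beta_0=0$. The same series occurs before and after the limit, so we define it once.

\begin{defn}\label{def:series}
Given discrete sets $\mathsf L_\ell,\mathsf R_\ell\subset\mathbb C$, weights $W_\ell$ on $\mathsf L_\ell\cup\mathsf R_\ell$ and a kernel $\mathsf k$ on $\mathsf R_1\times\mathsf L_1$, put
\begin{equation}\label{eq:series}
\begin{aligned}
\mathsf D[\mathsf k,W]:={}&\sum_{n_1,\dots,n_m\ge0}\frac{(-1)^{n_1+\dots+n_m}}{(n_1!\cdots n_m!)^2}
\prod_{\ell=1}^{m-1}\Bigl(1-\frac{z_{\ell+1}}{z_\ell}\Bigr)^{n_\ell}\Bigl(1-\frac{z_\ell}{z_{\ell+1}}\Bigr)^{n_{\ell+1}}
\sum_{U,V}\det\bigl[\mathsf k(v^1_i,u^1_j)\bigr]_{i,j=1}^{n_1}\\
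&\times\prod_{\ell=1}^m\Bigl(\mathrm{Cau}(U^\ell\sqcup V^{\ell+1};V^\ell\sqcup U^{\ell+1})\prod_{i=1}^{n_\ell}W_\ell(u_i^\ell)W_\ell(v_i^\ell)\Bigr).
\end{aligned}
\end{equation}
Here $U^\ell=(u^\ell_i)$ runs over $\mathsf L_\ell^{n_\ell}$, $V^\ell=(v_i^\ell)$ runs over $\mathsf R_\ell^{n_\ell}$, $U^{m+1}=V^{m+1}=\varnothing$, the symbol $\sqcup$ is concatenation, and $\mathrm{Cau}((w_i);(w'_j)):=\det[1/(w_i-w_j')]$.
\end{defn}

The functions that do not involve $\h$ are
\[
A_j(z):=-\frac1{\sqrt{2\pi}}\sum_{k\ge1}\frac{z^k}{k^{j+1/2}}\quad(j=1,2),\qquad
B(z,z'):=\frac1{4\pi}\sum_{k,k'\ge1}\frac{z^k(z')^{k'}}{(k+k')\sqrt{kk'}},\qquad B(z):=B(z,z),
\]
\[
\mathrm C(\bz):=\prod_{\ell=1}^m\frac{z_\ell}{z_\ell-z_{\ell+1}}\,e^{(\beta_\ell-\beta_{\ell-1})A_1(z_\ell)+(\tau_\ell-\tau_{\ell-1})A_2(z_\ell)}\prod_{\ell=2}^me^{2B(z_\ell)-2B(z_\ell,z_{\ell-1})},
\]
and\footnote{In~\cite{BLL}, $\varphi$ is written as an integral of a polylogarithm. The two expressions agree by~\cite[(2.25)]{BL19}.}
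\[
\varphi(\zeta,z)=\varphi(-\zeta,z):=\int_{-\ri\infty}^{\ri\infty}\frac{\log(1-ze^{\omega^2/2})}{\omega-\zeta}\frac{\rd\omega}{2\pi\ri},\qquad\Re\zeta<0.
\]
Let $\mathrm L_z$ and $\mathrm R_z$ be the sets of solutions of $e^{-\zeta^2/2}=z$ with $\Re\zeta<0$ and $\Re\zeta>0$, respectively. Put
\[
\mathrm F_\ell(\zeta):=e^{-\tau_\ell\zeta^3/3+\alpha_\ell\zeta^2/2+\beta_\ell\zeta},\qquad
\mathrm W_\ell(\zeta):=\frac1\zeta\Bigl(\frac{\mathrm F_\ell(\zeta)}{\mathrm F_{\ell-1}(\zeta)}\Bigr)^{\pm1}e^{2\varphi(\zeta,z_\ell)-\varphi(\zeta,z_{\ell-1})-\varphi(\zeta,z_{\ell+1})},
\]
with the upper sign on $\mathrm L_{z_\ell}$ and the lower sign on $\mathrm R_{z_\ell}$.

\begin{defn}\label{def:XE}
Let $\h\in\uc$. For a standard Brownian motion $\B$, let $\cT$ and $\cT^*$ be the first times $t\ge0$ and $t\ge1$, respectively, at which $\B(t)\le\h(-t)$. For $\eta\in\mathrm R_z$ and $\xi\in\mathrm L_z$, put\footnote{Both times are almost surely finite, because $\h$ is periodic and $\h\not\equiv-\infty$, and they coincide on $\{\cT\ge1\}$. The indicators of $\{\cT<1\}$ and $\{\cT^*<\infty\}$ in~\cite{BLL} can therefore be omitted.}
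\[
\cX_\h(\eta,\xi):=\int_\R e^{-\xi\sy}\,\E_{\B(0)=\sy}\Bigl[e^{\eta\B(\cT)-\eta^2\cT/2}-e^{\eta\B(\cT^*)-\eta^2\cT^*/2}\Bigr]\rd\sy .
\]
Let $\mathsf G$ be the heat kernel at time one, and let $\mathsf T_\h(x,y):=\prob_{\B(0)=x}(\B(1)\in\rd y,\ \cT<1)/\rd y$. Choose $a$ with $\h(a)>-\infty$, set $\h_a:=\h(\cdot+a)-\h(a)$, and put
\[
\mathrm K_{\h_a}(z):=z\one_{>0}(I-z\mathsf G)^{-1}\mathsf T_{\h_a}\one_{>0},\qquad
\mathrm E_\h(z):=e^{-\h(a)A_1(z)}\det\bigl(I+\mathrm K_{\h_a}(z)\bigr)_{L^2(\R)} .
\]
Finally, let $\mathrm D_\h(\bz):=\mathsf D\bigl[e^{-\varphi(\eta,z_1)-\varphi(\xi,z_1)}\cX_\h(\eta,\xi),\mathrm W\bigr]$, with the sets $\mathrm L_{z_\ell},\mathrm R_{z_\ell}$.
\end{defn}

\begin{defn}\label{def:F}
Call the parameters \emph{generic} if $\tau_1\le\dots\le\tau_m$, and $\beta_i<\beta_{i+1}$ whenever $\tau_i=\tau_{i+1}$. In that case
\[
\mathbb F_\h^{(m)}\bigl(\bbeta;(\alpha_i,\tau_i)_{i=1}^m\bigr):=\oint\cdots\oint\mathrm E_\h(z_1)\,\mathrm C(\bz)\,\mathrm D_\h(\bz)\prod_{\ell=1}^m\frac{\rd z_\ell}{2\pi\ri z_\ell},
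\]
over circles $0<|z_m|<\dots<|z_1|<1$. In general, permute the indices so that the pairs $(\tau_i,\beta_i)$ are in lexicographic order, and take the limit as $\bbeta'\to\bbeta$ through generic values.
\end{defn}

\section{A bridge formula for the limiting energy function}\label{sec:limenergy}

Let $\B^{(n)}$ be a Brownian bridge from $0$ to $0$ on $[0,n]$, and define, for $|z|<1$,
\[
\Lambda_\h(z):=\sum_{n\ge1}\frac{z^n}{n\sqrt{2\pi n}}\,\E\max_{0\le t\le n}\bigl(\h(-t)-\B^{(n)}(t)\bigr).
\]
The Dyson--Hunt--Kac identity~\cite{Kac,Spi} states that the partial sums $0=s_0,s_1,\dots,s_n$ of integrable exchangeable variables satisfy $\E\max_ks_k=\sum_{k=1}^n\E[s_k^+]/k$. For $s_k=\B^{(n)}(k)$ the right side is $(2\pi n)^{-1/2}\sum_{k=1}^{n-1}\sqrt{(n-k)/k}$. Symmetrizing under $k\mapsto n-k$, we get
\begin{equation}\label{eq:kac}
\sum_{n\ge1}\frac{z^n}{n\sqrt{2\pi n}}\,\E\max_{k=0,\dots,n}\B^{(n)}(k)=B(z).
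\end{equation}

\begin{prop}\label{prop:E}
For $\h\in\uc$ and $|z|<1$, we have $\mathrm E_\h(z)=e^{\Lambda_\h(z)+B(z)}$.
\end{prop}

\begin{proof}
Extend $\B^{(n)}$ periodically. Then $\B^{(n)}(\cdot+a)-\B^{(n)}(a)$ is again a bridge, and $\E\B^{(n)}(a)=0$. Hence $\Lambda_{\h_a}=\Lambda_\h+\h(a)A_1$, and we may assume that $a=0$ and $\h(0)=0$.

Let $\W^t_{x,y}$ be the law of the Brownian bridge from $x$ to $y$ in time $t$, multiplied by the heat kernel. Say that a path $\omega$ \emph{hits} at time $t$ if $\omega(t)\le\h(-t)$. Call an integer $k$ \emph{marked} if $\omega$ hits during $[k-1,k)$ and $\omega(k)>0$. The kernel of $K=\mathrm K_\h(z)$ is
\[
K(x,y)=\sum_{n\ge1}z^n\,\W^n_{x,y}(n\text{ is marked}),\qquad x,y>0 .
\]

We first check that $K$ is trace class, by the splitting used in~\cite[Section~3.1]{BLL}. Let $M=\max\h$. For $x,\delta>0$, $x'\in\R$ and $t\ge\frac12$, the reflection principle gives
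\[
\W^t_{x,x'}(\min\omega\le M)\le e^{-(x+|x'|-2M)_+^2/2t}\le e^{\delta^2t/2-\delta(x+|x'|-2M)} .
\]
The total mass of $\W^t_{x,x'}$ is at most $e^{\delta^2t/2-\delta|x-x'|}$. Cut the path at time $n-\frac12$, where its position is $x'$, and distinguish whether the first hit in $[n-1,n)$ comes before or after the cut. The $n$th term of $K$ becomes a sum of two products of kernels. In each product, multiply the factor that contains the hit by $e^{\delta|x'|/2}$ and the other by $e^{-\delta|x'|/2}$. Both factors are then Hilbert--Schmidt. So the $n$th term has trace norm at most $C_\delta(|z|e^{\delta^2/2})^n$, and its trace is the integral of its kernel over the diagonal. In particular $\det(I+K)$ is analytic in $|z|<1$, and we may take $z$ small.

Consider the measure $\W^n:=\int_\R\W^n_{x,x}\,\rd x$ on loops, which is invariant under rotations of time. Let $\nu$ be the number of marked integers in $\{1,\dots,n\}$. The Markov property and rotation invariance give
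\[
\operatorname{Tr}K^q=\sum_nz^n\int\one_{n\text{ is marked}}\binom{\nu-1}{q-1}\rd\W^n=q\sum_n\frac{z^n}n\int\binom\nu q\rd\W^n .
\]
Since $\sum_{q\ge1}(-1)^{q-1}\binom\nu q=\one_{\nu\ge1}$, and all sums converge absolutely for small $z$,
\[
\log\det(I+K)=\sum_{q\ge1}\frac{(-1)^{q-1}}q\operatorname{Tr}K^q=\sum_{n\ge1}\frac{z^n}n\,\W^n(\nu\ge1).
\]
Now $\nu\ge1$ exactly when the loop hits at some time $t$ and is positive at some integer. Indeed, the first integer $k$ after $t$, in cyclic order, with $\omega(k)>0$ is marked: either $t\in[k-1,k)$, or $\omega(k-1)\le0=\h(1-k)$. For $\omega=x+\B^{(n)}$ this condition reads
\[
-\max_{k=0,\dots,n}\B^{(n)}(k)<x\le\max_{0\le t\le n}\bigl(\h(-t)-\B^{(n)}(t)\bigr).
\]
Integrating against $\rd x/\sqrt{2\pi n}$ and using \eqref{eq:kac} completes the proof.
\end{proof}

\section{The finite-time formula}\label{sec:finite}

For $w\in\mathbb C$ put
\[
r_w:=-\frac w\rho,\qquad s_w:=\frac{w+1}{1-\rho},\qquad p(w):=r_w^Ns_w^{L-N},\qquad\text{so that}\quad\rho r_w+(1-\rho)s_w=1 .
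\]
For $0<|z|<1$ the equation $p(w)=z$ has $L$ distinct solutions, the \emph{Bethe roots}. The set $\cR_z$ of those with $\Re w>-\rho$ has $N$ elements, and the set $\cL_z$ of those with $\Re w<-\rho$ has $L-N$ elements~\cite[Section~3.2]{BL21}. These conditions say that $\Re s_w>1$ and $\Re r_w>1$, respectively. Since $|z|<1$,
\begin{equation}\label{eq:rs}
|r_v|<1<|s_v|\quad(v\in\cR_z),\qquad|s_u|<1<|r_u|\quad(u\in\cL_z).
\end{equation}

\begin{defn}
For a configuration $Y$ let $\lambda_j:=y_j+j$, and let
\[
\mathfrak G_Y(\{w_1,\dots,w_N\}):=\frac{\det[w_i^{-j}(w_i+1)^{\lambda_j}]_{i,j=1}^N}{\det[w_i^{-j}]_{i,j=1}^N}.
\]
The \emph{energy function} and the (modified) \emph{characteristic function} are
\[
\cE_Y(z):=\mathfrak G_Y(\cR_z),\qquad
\pch_Y(v,u):=\frac{\mathfrak G_Y(\cR_z\cup\{u\}\setminus\{v\})}{(v-u)\,\mathfrak G_Y(\cR_z)}\quad(v\in\cR_z,\ u\in\cL_z).
\]
\end{defn}

Theorem~\ref{thm:energy} will show that $\cE_Y(z)\ne0$. The \emph{step} configuration has $\lambda_1=\dots=\lambda_N=0$ and $\cE_\step=1$.

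The remaining ingredients do not depend on $Y$. Let $F_0=G_0=H_0=1$ and
\begin{gather*}
F_\ell(w):=r_w^{k_\ell}s_w^{-a_\ell-k_\ell}e^{t_\ell(w+\rho)},\qquad
G_\ell(z):=\prod_{u\in\cL_z}(-u)^{-k_\ell}\prod_{v\in\cR_z}(v+1)^{-a_\ell-k_\ell}e^{t_\ell v},\\
H_z(w):=\prod_{v\in\cR_z}\frac{w-v}w\quad(\Re w<-\rho),\qquad
H_z(w):=\prod_{u\in\cL_z}\frac{w-u}{w+1}\quad(\Re w>-\rho).
\end{gather*}
Let $f_\ell:=(F_\ell/F_{\ell-1})^{\pm1}$, with the upper sign on $\cL_{z_\ell}$ and the lower sign on $\cR_{z_\ell}$. Put
\begin{gather*}
W_\ell(w):=\frac{w(w+1)}{Lw+N}\,\frac{f_\ell(w)H_{z_\ell}(w)^2}{H_{z_{\ell-1}}(w)H_{z_{\ell+1}}(w)},\qquad
\Pi(z,z'):=\prod_{v\in\cR_z}\frac{H_{z'}(v)}{H_{z'}(0)},\\
\mathscr C(\bz):=\prod_{\ell=1}^m\frac{z_\ell}{z_\ell-z_{\ell+1}}\,\frac{G_\ell(z_\ell)}{G_{\ell-1}(z_\ell)\,\Pi(z_\ell,z_\ell)}\prod_{\ell=2}^m\Pi(z_\ell,z_{\ell-1}).
\end{gather*}

\begin{thm}[{\cite[Theorem~3.1]{BL21}}]\label{thm:BL}
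Let $(k_i,t_i)$ be distinct points with $k_i\in\Z$ and $0<t_1\le\dots\le t_m$, and let $a_i\in\Z$. For the PTASEP started from any configuration $Y$,
\begin{equation}\label{eq:BL}
\prob\Bigl(\bigcap_{i=1}^m\{\sx_{k_i}(t_i)\ge a_i\}\Bigr)=\oint\cdots\oint\cE_Y(z_1)\,\mathscr C(\bz)\,\mathsf D[\pch_Y,W]\prod_{\ell=1}^m\frac{\rd z_\ell}{2\pi\ri z_\ell},
\end{equation}
where the series uses the sets $\cL_{z_\ell},\cR_{z_\ell}$ and the contours are circles with $0<|z_m|<\dots<|z_1|<1$.
\end{thm}

We have expanded the Fredholm determinant of~\cite{BL21} as a series and relabeled the particles, as in~\cite[Section~4.2]{BLL}.\footnote{Our particle $k$ at site $x$ is particle $N+1-k$ at site $x+1$ in~\cite{BL21}. Our $z$ is $z^L/((-\rho)^N(1-\rho)^{L-N})$ in both papers, and our normalizing constant in $F_\ell$ cancels between left and right roots. The exponent $-k_\ell$ of $-u$ in $G_\ell$ is the one given by~\cite[Section~3.4]{BL21}; it is printed as $k_\ell$ in~\cite{BLL}.}

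\section{Random walk representations of the energy and characteristic functions}\label{sec:rep}

\subsection{Statements}

Fix $Y$ and $0<|z|<1$. The sequence $\lambda$ is nonincreasing, and $\lambda_{j+N}=\lambda_j-(L-N)$. Let $\gamma_1,\gamma_2,\dots$ be independent with $\prob(\gamma_j=k)=\rho(1-\rho)^k$ for $k\ge0$. They have mean $\mu$ and variance $\sigma^2/N$. Put
\[
S_k:=\gamma_1+\dots+\gamma_k,\qquad Z_k:=S_k+\lambda_{k+1},\qquad\Omega_n:=\{S_{nN}=n(L-N)\}=\{Z_{nN}=Z_0\},
\]
and
\[
\Lambda_Y(z):=-\sum_{n\ge1}\frac{z^n}n\,\E\Bigl[\min_{0\le k\le nN}Z_k;\ \Omega_n\Bigr].
\]
The series converges because the minimum is $O(n)$ on $\Omega_n$.

\begin{thm}\label{thm:energy}
We have $\cE_Y(z)=\exp\bigl(\Lambda_Y(z)-\Lambda_\step(z)\bigr)$.
\end{thm}

For $x\in\Z$, let $T$ and $T^*$ be the first times $k\ge0$ and $k\ge N$, respectively, at which $Z_k\le x$. They are almost surely finite, since $(Z_{nN})_n$ is a centered random walk.

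\begin{thm}\label{thm:char}
For $v\in\cR_z$ and $u\in\cL_z$,
\[
H_z(u)H_z(v)\,\pch_Y(v,u)=\frac1{v+1}\sum_{x\in\Z}s_u^x\,\E\Bigl[r_v^Ts_v^{S_T-x}-r_v^{T^*}s_v^{S_{T^*}-x}\Bigr].
\]
\end{thm}

\subsection{Summation by parts}

Let $X$ be the random walk on $\Z^2$ that steps from $(j,x)$ to $(j+1,x)$ with probability $\rho$ and to $(j,x-1)$ with probability $1-\rho$. We may take $\gamma_j$ to be its number of downward steps in column $j$. Put
\[
D:=\{(j,x):x<\lambda_j\},\qquad\bd_j:=(j,\lambda_j),\qquad\bp:=(N,N-L).
\]
The region $D$ is invariant under translation by $\bp$. Because $\lambda$ is nonincreasing, the sites $\bd_j$ are the only ones from which a step leads from outside $D$ into $D$. Define
\[
\cA h(j,x):=h(j,x)-\rho h(j+1,x)-(1-\rho)h(j,x-1),\qquad e_w(j,x):=r_w^{-j}s_w^x .
\]
Then $\cA(1/e_w)=0$. The entries in the numerator of $\mathfrak G_Y$ are boundary values of $e_w$:
\begin{equation}\label{eq:entries}
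w^{-j}(w+1)^{\lambda_j}=(-\rho)^{-j}(1-\rho)^{\lambda_j}e_w(\bd_j).
\end{equation}

\begin{lm}\label{lm:parts}
Let $h:\Z^2\to\mathbb C$ satisfy $h(\ba+\bp)=zh(\ba)$. Let $w\ne0,-1$ be such that $\hat h_j(w):=\sum_xh(j,x)s_w^x$ converges absolutely for each $j$. Then
\[
\sum_{j=1}^N\sum_{x\in\Z}e_w(j,x)\,\cA h(j,x)=\rho\Bigl(1-\frac z{p(w)}\Bigr)\hat h_1(w).
\]
\end{lm}

\begin{proof}
Since $1-(1-\rho)s_w=\rho r_w$, the inner sum equals $\rho\,(r_w^{1-j}\hat h_j-r_w^{-j}\hat h_{j+1})$. The outer sum telescopes, and $\hat h_{N+1}=zs_w^{N-L}\hat h_1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:energy} and~\ref{thm:char}}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Suppose that $\lambda_i>\lambda_{i+1}$, and let $Y'$ be obtained by lowering $\lambda_j$ by one for all $j\equiv i\pmod N$. Such moves lead from $Y$ to any configuration $Y''\le Y$: as long as $\lambda_j>\lambda_j''$ for some $j$, use the largest $i$ with $\lambda_i=\lambda_j$. Taking $Y''$ below both $Y$ and the step configuration, we see that it suffices to prove
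\begin{equation}\label{eq:move}
\cE_{Y'}(z)=e^{\Lambda_{Y'}(z)-\Lambda_Y(z)}\,\cE_Y(z).
\end{equation}

Take $1\le i\le N$, let $\bb:=(i,\lambda_i-1)$, and consider the Green's function
\[
g(\ba):=\sum_{n\in\Z}z^n\,\prob_\ba(X\text{ reaches }\bb+n\bp\text{ along a path contained in }D).
\]
It vanishes outside $D$ and satisfies $g(\ba+\bp)=zg(\ba)$. It is bounded on each column $j$, since only $n\ge(j-i)/N$ contribute. In columns $1,\dots,N$, the function $\cA g$ equals $1$ at $\bb$, equals $-(1-\rho)g(j,\lambda_j-1)$ at $\bd_j$, and vanishes elsewhere. By \eqref{eq:rs}, Lemma~\ref{lm:parts} applies at each $v\in\cR_z$, and its right side is zero there. Hence
\[
e_v(\bb)=(1-\rho)\sum_{j=1}^Ng(j,\lambda_j-1)\,e_v(\bd_j),\qquad v\in\cR_z .
\]
So replacing $\bd_i$ by $\bb$ multiplies $\det[e_v(\bd_j)]_{v,j}$ by $(1-\rho)g(\bb)$. By \eqref{eq:entries},
\[
\cE_{Y'}(z)=g(\bb)\,\cE_Y(z).
\]

It remains to compute $g(\bb)$. Decomposing a path at its visits to $\bb+\Z\bp$ gives $g(\bb)=1/(1-\Phi)$, where $\Phi$ is the generating function of first returns inside $D$, and $|\Phi|\le|z|$.

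On $\Omega_n$, regard $Z$ as a function on the cycle $\Z/nN\Z$. Let $\nu$ be the number of its minimizers that are congruent to $i-1$ modulo $N$. Passing to $Y'$ lowers the minimum by one if $\nu\ge1$ and leaves it unchanged otherwise. A cyclic shift of $\gamma_1,\dots,\gamma_{nN}$ by $N$ places preserves their law and rotates $Z$, up to an additive constant. Therefore
\[
\Lambda_{Y'}(z)-\Lambda_Y(z)=\sum_{q\ge1}\sum_{n\ge1}\frac{z^n}n\,\prob(\Omega_n,\ \nu=q)
=\sum_{q\ge1}\frac1q\sum_{n\ge1}z^n\,\prob(\Omega_n,\ \nu=q,\ Z_{i-1}=\min Z).
\]
Run $X$ from $\bb$, reading $\gamma_i,\gamma_{i+1},\dots$ cyclically. It enters column $k+1$ at height $\lambda_{k+1}-1-(Z_k-Z_{i-1})$. The last event therefore says that $X$ stays in $D$ up to its $q$th return to $\bb+\Z\bp$, and that this return occurs at $\bb+n\bp$. Thus the inner sum is $\Phi^q$, and the whole expression is $-\log(1-\Phi)$. This proves \eqref{eq:move}.
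\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $X_{\mathrm{out}}$ be the first position of $X$ outside $D$, and put $h(\ba):=\E_\ba[1/e_v(X_{\mathrm{out}})]$. We have $|e_v(j,x)|^{-1}=|z|^{j/N}|s_v|^{-(x+\mu j)}$, and $x+\mu j$ is bounded below outside $D$. So $h$ is bounded on each column, and $h(\ba+\bp)=zh(\ba)$. Moreover $\cA h=0$ in $D$, and $h=1/e_v$ outside $D$. Hence $\cA h$ is supported on the sites $\bd_j$. For $1<|s_w|<|s_v|$ and $w\ne0$, Lemma~\ref{lm:parts} gives
\begin{equation}\label{eq:chi}
\chi(w):=\sum_{j=1}^N\cA h(\bd_j)\,e_w(\bd_j)=\rho\Bigl(1-\frac z{p(w)}\Bigr)\hat h_1(w),
\end{equation}
where
\[
\hat h_1(w)=\sum_{x<\lambda_1}h(1,x)s_w^x+r_v\Bigl(\frac{s_w}{s_v}\Bigr)^{\lambda_1}\frac{v+1}{v-w}.
\]
The last expression is meromorphic in $|s_w|>1$, with a single pole at $w=v$, so \eqref{eq:chi} extends to that region. It follows that $\chi$ vanishes on $\cR_z\setminus\{v\}$. Since $p'/p=(Lw+N)/(w(w+1))$, it also follows that $\chi(v)=Lv+N$.

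Replace $v$ by $w$ in the numerator of $\mathfrak G_Y(\cR_z)$, which is nonzero by Theorem~\ref{thm:energy}. This multiplies it by the unique linear combination of the $e_w(\bd_j)$ that equals $1$ at $v$ and $0$ on $\cR_z\setminus\{v\}$, namely by $\chi(w)/(Lv+N)$. For $w=u$, the Vandermonde determinant in the denominator is multiplied by
\[
\frac{v^N}{u^N}\prod_{v'\in\cR_z\setminus\{v\}}\frac{u-v'}{v-v'}=\frac{H_z(u)}{u-v}\cdot\frac{v(v+1)H_z(v)}{Lv+N}.
\]
Here we used that the product of $v-w'$ over all other Bethe roots $w'$ is the derivative of $w^N(w+1)^{L-N}$ at $v$. Consequently
\begin{equation}\label{eq:pchchi}
H_z(u)H_z(v)\,\pch_Y(v,u)=\frac{\chi(u)}{-v(v+1)}.
\end{equation}

The function $\chi$ has a Laurent expansion in $s_w$ on the annulus $0<|s_w|<1/(1-\rho)$, which contains $s_u$. On this annulus $1/p(w)=\E s_w^{S_N-(L-N)}$. Taking $|s_w|$ slightly larger than $1$ in \eqref{eq:chi}, we find that the coefficient of $s_w^x$ is
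\[
\rho\bigl(h(1,x)-\E h(N+1,x-S_N)\bigr).
\]
The walk from $(1,x)$ enters column $k+1$ at height $x-S_k$, and this site is outside $D$ exactly when $Z_k\le x$. The walk cannot leave $D$ by a downward step. So the coefficient equals $\rho r_v\,\E[r_v^Ts_v^{S_T-x}-r_v^{T^*}s_v^{S_{T^*}-x}]$. Since $\rho r_v=-v$, the theorem follows from \eqref{eq:pchchi}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for generic parameters}\label{sec:asym}

\subsection{Setup}

This section proves the following case. Its three extra assumptions are removed in Section~\ref{sec:general}.

\begin{prop}\label{prop:generic}
Theorem~\ref{thm:main} holds if the parameters are generic, the points $(k_i,t_i)$ are distinct, and $\h_L(0)\to\h(0)\in[-\infty,\infty)$.
\end{prop}

Fix the radii of the contours, and let $L$ be large. The constants $c,C>0$ do not depend on $L$, on $\bz$, or on the roots. A \emph{root} means an element of some $\cL_{z_\ell}\cup\cR_{z_\ell}$. We use the coordinate $\zeta$ defined by
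\[
w=-\rho+\epsilon\zeta,\qquad\epsilon:=\frac{1-\rho}\sigma,\qquad\text{so that}\quad s_w=1+\frac\zeta\sigma,\quad r_w=1-\frac{\mu\zeta}\sigma .
\]
We write $\xi$ and $\eta$ for the coordinates of left and right roots $u$ and $v$. Limits involving roots are taken along sequences whose coordinates converge.

Define $\B_L(k/N):=(S_k-\mu k)/\sigma$, interpolated linearly, and $\psi_L(t):=\h_L(-t)-\B_L(t)$. By the definition of $\h_L$,
\begin{equation}\label{eq:psi}
\psi_L(k/N)=-Z_k/\sigma .
\end{equation}
In particular, $\Lambda_{Y_L}$ is given by \eqref{eq:intro}. By \eqref{eq:uc} we have $\max\h_L\to\max\h\in\R$, so $|\max\h_L|\le M$ for some constant $M$.

\subsection{Factors that do not depend on the initial condition}

Apart from the cubic decay in (c), which comes from~\cite[Section~6.4]{BLL}, the next lemma is essentially contained in~\cite{BL18,BL19}. We include a proof for completeness. Part (d) follows the method of those papers, and part (c) applies to all roots an identity that~\cite{BLL} uses for distant ones.

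\begin{lm}\label{lm:roots}
\begin{enumerate}[(a)]
\item On bounded subsets of the $\zeta$-plane, the points of $\cL_{z_\ell}$ and $\cR_{z_\ell}$ converge one-to-one to those of $\mathrm L_{z_\ell}$ and $\mathrm R_{z_\ell}$, and $F_\ell\to\mathrm F_\ell$ uniformly. At most $C(1+R^2)$ roots have $|\zeta|\le R$.
\item Every root satisfies $|\Re\zeta|\ge c$, $\ c\le|r_w|,|s_w|\le C$, and $c|\zeta|\le\sigma\bigl|\log|s_w|\bigr|\le C|\zeta|$. If $\zeta'$ is a root on the other side, or a root for a different $z_\ell$, then $|\zeta-\zeta'|^{-1}\le C|\zeta|$.
\item On $\cL_{z_\ell}\cup\cR_{z_\ell}$ we have $|f_\ell|\le Ce^{-c|\zeta|}$. For $\ell=1$ we have $|f_1|\le Ce^{-c|\zeta|^3}$.
\item At every root, $c\le|H_{z_\ell}(w)|\le C$ and $H_{z_\ell}(w)\to e^{\varphi(\zeta,z_\ell)}$. Moreover, $|\mathscr C(\bz)|\le C$ and $\mathscr C(\bz)\to e^{2B(z_1)}\mathrm C(\bz)$.
\end{enumerate}
\end{lm}

\begin{proof}
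(a) The functions $p$ and $F_\ell$ equal $1$ at $\zeta=0$, and \eqref{eq:scaling} gives
\begin{equation}\label{eq:logder}
\frac{\rd\log p}{\rd\zeta}=\frac{-\zeta}{r_ws_w},\qquad
\frac{\rd\log F_\ell}{\rd\zeta}=\frac{-\tau_\ell\zeta^2+(\alpha_{\ell,L}-\beta_{\ell,L}\sigma/L)\zeta+\beta_{\ell,L}}{r_ws_w}.
\end{equation}
So $p\to e^{-\zeta^2/2}$ and $F_\ell\to\mathrm F_\ell$ locally uniformly, and the roots converge by Hurwitz's theorem. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
|p|^{2/L}\le\rho|r_w|^2+(1-\rho)|s_w|^2=1+|\zeta|^2/L .
\end{equation}
Thus $|p|\le e^{|\zeta|^2/2}$, and Jensen's formula for $p-z_\ell$ bounds the number of roots.

(b) Choose $\delta>0$ with $e^{-2\delta^2}>|z_1|$. For $\zeta=x+\ri y$ with $|x|\le2\delta$,
\begin{equation}\label{eq:strip}
|p|\ge\bigl(e^{-2\delta^2}-o(1)\bigr)(1+cy^2/L)^{L/2}\ge\bigl(e^{-2\delta^2}-o(1)\bigr)(1+cy^2/4)^2 .
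\end{equation}
So this strip contains no roots. At a solution of $p(w)=z$, put $\theta:=\log|s_w|$ and $\theta':=\log|r_w|=-\mu\theta+N^{-1}\log|z|$. Both are bounded, by \eqref{eq:rs} and $\rho r_w+(1-\rho)s_w=1$. Hence $|\theta|\le C|s_w-1|=C|\zeta|/\sigma$. Conversely, by \eqref{eq:amgm} and $\rho\mu=1-\rho$,
\[
|\zeta|^2/L\le\rho e^{-2\mu\theta}+(1-\rho)e^{2\theta}-1\le C\theta^2 .
\]
Roots on opposite sides are at distance at least $4\delta$. If $\zeta,\zeta'$ belong to different $z_\ell$ and $|\zeta-\zeta'|\le1$, then $\log|p|$ changes by at least $c$ between them, while its gradient is at most $C|\zeta|$ by \eqref{eq:logder}.

(c) Let $J(\theta):=\frac12(e^{2\theta}-1)-\theta$. From $2\Re w=|w+1|^2-|w|^2-1$ and \eqref{eq:scaling} we obtain, at a solution of $p(w)=z$,
\[
\log|F_\ell(w)|=t_\ell\bigl[(1-\rho)^2J(\theta)-\rho^2J(\theta')\bigr]-\alpha_{\ell,L}\log|z|+\beta_{\ell,L}\sigma\theta .
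\]
The bracket equals $\Psi(\theta)+O(|\theta|/L+L^{-2})$, where $\Psi(\theta):=(1-\rho)^2J(\theta)-\rho^2J(-\mu\theta)$. We have $\Psi(0)=\Psi'(0)=\Psi''(0)=0$ and $\Psi'''\ge c$. The exponent $\pm1$ in $f_\ell$ is $-\operatorname{sgn}\theta$, and $t_\ell/\tau_\ell$ is of order $\sigma^3$. Hence, with $\beta_{0,L}:=0$,
\[
\log|f_\ell|\le(\tau_\ell-\tau_{\ell-1})\bigl(-c|\sigma\theta|^3+C|\sigma\theta|\bigr)-(\beta_{\ell,L}-\beta_{\ell-1,L})|\sigma\theta|+C .
\]
The claim follows from (b), since the parameters are generic and $\tau_1>0$.

(d) Let $z$ be one of the $z_\ell$, and view $Q_z:=\log(1-z/p)$ as a function of the rescaled coordinate $\omega$. By \eqref{eq:strip}, on the strip $|\Re\omega|\le2\delta$ it is bounded by $C(1+|\omega|)^{-4}$, and it converges to $\log(1-ze^{\omega^2/2})$. Take an upward vertical line in the strip, and let $g$ be analytic and of at most linear growth to its right, respectively to its left. The argument principle and an integration by parts give, respectively,
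\[
\sum_{v\in\cR_z}\bigl(g|_{w=v}-g|_{w=0}\bigr)=\int Q_z\frac{\rd g}{2\pi\ri},\qquad
\sum_{u\in\cL_z}\bigl(g|_{w=u}-g|_{w=-1}\bigr)=-\int Q_z\frac{\rd g}{2\pi\ri}.
\]
We apply this to the products defining $H_z$ and $G_\ell$, and then to $g=\log H_{z'}$:
\begin{gather*}
\log H_z(w)=-\operatorname{sgn}(\Re\zeta)\int_{\ri\R}\frac{Q_z(\omega)}{\omega-\zeta}\frac{\rd\omega}{2\pi\ri},\qquad
\log G_\ell(z)=\int_{\ri\R}Q_z\frac{\rd\log F_\ell}{2\pi\ri},\\
\log\Pi(z,z')=-\int_{\delta+\ri\R}\int_{\ri\R}\frac{Q_z(\omega)Q_{z'}(\omega')}{(\omega-\omega')^2}\frac{\rd\omega'}{2\pi\ri}\frac{\rd\omega}{2\pi\ri}.
\end{gather*}
These integrals are bounded and converge by dominated convergence; for the second, use \eqref{eq:logder} and $|r_ws_w|\ge1$ on $\ri\R$. The first limit is $\varphi(\zeta,z)$. For the other two, expand the logarithms and use
\[
\int e^{k\omega^2/2-x\omega}\frac{\rd\omega}{2\pi\ri}=\frac{e^{-x^2/2k}}{\sqrt{2\pi k}},\qquad\frac1{(\omega-\omega')^2}=\int_0^\infty xe^{-x(\omega-\omega')}\rd x .
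\]
The limits are $\beta_\ell A_1(z)+\tau_\ell A_2(z)$ and $-2B(z,z')$, which gives the limit of $\mathscr C$.
\end{proof}

\subsection{Convergence of the energy function}

\begin{prop}\label{prop:Econv}
Uniformly on the circle $|z|=|z_1|$, we have $\cE_{Y_L}(z)\to e^{-2B(z)}\mathrm E_\h(z)$.
\end{prop}

\begin{proof}
By Stirling's formula, uniformly in $n\ge1$,
\begin{equation}\label{eq:stirling}
\sigma\,\prob(\Omega_n)=\sigma\rho\binom{nL}{nN}\rho^{nN}(1-\rho)^{n(L-N)}=\frac{1+o(1)}{\sqrt{2\pi n}} .
\end{equation}
We use the invariance principle~\cite[Theorem~24.2]{Bil}: if the rows $(x_j)$ of a triangular array are exchangeable, $\sum x_j=0$, and $\sum x_j^2\to1$ and $\max|x_j|\to0$ in probability, then the partial sum process converges to a Brownian bridge. Fix $n$, and take $x_j=(\gamma_j-\mu)/(\sigma\sqrt n)$ for $j\le nN$. Fourth moments show that, for each $\varepsilon>0$, the events $|\sum x_j^2-1|>\varepsilon$ and $\max|x_j|>\varepsilon$ have probability $O(1/L)=o(\prob(\Omega_n))$. So, conditionally on $\Omega_n$, the process $\B_L$ converges in law to $\B^{(n)}$.

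Realize this convergence almost surely, and regard all functions as defined on the circle $\R/n\Z$. Then \eqref{eq:uc} gives
\[
\max_{[0,n]}\psi_L\longrightarrow\max_{0\le t\le n}\bigl(\h(-t)-\B^{(n)}(t)\bigr).
\]

We also need a moment bound. Fourier inversion gives $\sup_x\prob(S_k=x)\le Ck^{-1/2}$. With \eqref{eq:stirling}, this shows that conditioning on $\Omega_n$ changes the law of the first, or the last, $\lceil nN/2\rceil$ increments by a density bounded by $C$. Doob's inequality then gives $\E[\max_{[0,n]}\B_L^2\mid\Omega_n]\le Cn$, uniformly in $n$ and $L$.

Since $|\max\psi_L|\le M+\max|\B_L|$, the conditional expectations of $\max\psi_L$ converge and are bounded by $C\sqrt n$. By \eqref{eq:intro} and \eqref{eq:stirling}, $\Lambda_{Y_L}\to\Lambda_\h$ uniformly. For the step configuration, $Z$ attains its minimum at a multiple of $N$, so $\max\psi_L=\max_{k=0,\dots,n}(-\B_L(k))$. The same argument and \eqref{eq:kac} give $\Lambda_\step\to B$. Now apply Theorem~\ref{thm:energy} and Proposition~\ref{prop:E}.
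\end{proof}

\subsection{Convergence of the characteristic function}

\begin{prop}\label{prop:Xconv}
For $v\in\cR_{z_1}$ and $u\in\cL_{z_1}$, let $\cX_L:=\epsilon H_{z_1}(u)H_{z_1}(v)\pch_{Y_L}(v,u)$. Then
\[
|\cX_L|\le Ce^{C(|\eta|+|\xi|^2)},\qquad\cX_L\to\cX_\h(\eta,\xi).
\]
\end{prop}

\begin{proof}
In Theorem~\ref{thm:char}, put $x=\lfloor-\sigma\sy\rfloor$ with $\sy\in\R$. By \eqref{eq:psi}, $\cT_L(\sy):=T/N$ and $\cT_L^*(\sy):=T^*/N$ are the first points $t\ge0$ and $t\ge1$ of $N^{-1}\Z$ at which $\psi_L(t)\ge\sy$. The theorem becomes
\begin{equation}\label{eq:XL}
\cX_L=\frac1{s_v}\int_\R s_u^x\,\E\bigl[\cM_L(\cT_L)-\cM_L(\cT_L^*)\bigr]\rd\sy,\qquad
\cM_L(t):=r_v^{Nt}s_v^{(L-N)t+\sigma\B_L(t)-x}.
\end{equation}

At either hitting time, $\sigma\B_L(t)-x\le\sigma\h_L(-t)\le\sigma M$. So $|\cM_L|\le|s_v|^{\sigma M}\le e^{M|\eta|}$ there. The difference in \eqref{eq:XL} vanishes unless $\cT_L<1$, which forces $\max_{[0,1]}(-\B_L)\ge\sy-M$. Since $\gamma_1\ge0$, for all $\theta\ge0$ we have
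\[
\E e^{-\theta(\gamma_1-\mu)}\le e^{\theta\mu}\bigl(1-\theta\mu+\tfrac12\theta^2\E\gamma_1^2\bigr)\le e^{C\theta^2}.
\]
Doob's inequality therefore gives $\prob(\cT_L<1)\le e^{-c(\sy-M)_+^2}$. With $\kappa:=-\sigma\log|s_u|$, the integrand in \eqref{eq:XL} is at most
\begin{equation}\label{eq:dom}
C\exp\bigl(M|\eta|+\kappa\sy-c(\sy-M)_+^2\bigr).
\end{equation}
Lemma~\ref{lm:roots}(b) gives $c\le\kappa\le C|\xi|$, and the bound on $\cX_L$ follows.

By Donsker's theorem and Skorokhod's representation, we may assume that $\B_L\to\B$ locally uniformly, where $\B(0)=0$. Fix such a path. Let $\psi(t):=\h(-t)-\B(t)$ and $\cT(\sy):=\inf\{t\ge0:\psi(t)\ge\sy\}$. This is the time $\cT$ for the Brownian motion $\sy+\B$.

By the first half of \eqref{eq:uc}, $\psi\ge\sy$ at every limit point of $\cT_L(\sy)$. If $\sy'>\sy$ and $t=\cT(\sy')$, the second half gives points $t_L\to t$ of $N^{-1}\Z$ with $\liminf\psi_L(t_L)\ge\sy'$. We can take $t_L\ge0$; when $t=0$ this uses $\h_L(0)\to\h(0)$. Hence
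\[
\cT(\sy)\le\liminf\cT_L(\sy)\le\limsup\cT_L(\sy)\le\cT(\sy+).
\]
The function $\cT$ is nondecreasing, so $\cT_L(\sy)\to\cT(\sy)$ for all but countably many $\sy$. The same holds for $\cT_L^*$, because $\h_L(-1)=\h_L(0)$.

Finally, $s_u^x\to e^{-\xi\sy}$, and $\cM_L(t)\to e^{\eta(\sy+\B(t))-\eta^2t/2}$ locally uniformly in $t$. By Fubini's theorem and bounded convergence, the integrand in \eqref{eq:XL} converges for almost every $\sy$ to that of $\cX_\h$. It is dominated by \eqref{eq:dom}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:generic}}

Rewrite the series in \eqref{eq:BL} in the coordinate $\zeta$. The Cauchy determinants produce the factor $\epsilon^{\,n_1-2(n_1+\dots+n_m)}$. So the series keeps the form \eqref{eq:series}, with kernel and weights
\[
\epsilon\,\pch_{Y_L}=\frac{\cX_L}{H_{z_1}(u)H_{z_1}(v)},\qquad
-\frac{W_\ell}\epsilon=\frac{r_ws_w}\zeta\,\frac{f_\ell H_{z_\ell}^2}{H_{z_{\ell-1}}H_{z_{\ell+1}}}.
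\]
By Lemma~\ref{lm:roots} and Proposition~\ref{prop:Xconv}, each summand converges to the corresponding summand of $\mathrm D_\h(\bz)$.

For domination, apply Hadamard's inequality to each determinant. By Lemma~\ref{lm:roots}(b), the entries in row $\zeta$ of a Cauchy determinant are at most $C|\zeta|$. The growth of $\cX_L$ is absorbed by the cubic decay of $f_1$. Using $(n+n')^{n+n'}\le(2n)^n(2n')^{n'}$, we bound the summand by
\[
\prod_{\ell=1}^m\frac{(Cn_\ell)^{n_\ell}}{(n_\ell!)^2}\prod_{i=1}^{n_\ell}e^{-c|\xi_i^\ell|-c|\eta_i^\ell|}.
\]
By the root count in Lemma~\ref{lm:roots}(a), the sum of these bounds is at most $C$. The part of the sum in which some $n_\ell$ or some root exceeds $R$ in modulus tends to zero as $R\to\infty$, uniformly in $L$. Hence the series for $\mathrm D_\h(\bz)$ converges absolutely, and $\mathsf D[\pch_{Y_L},W]\to\mathrm D_\h(\bz)$ boundedly.

By Proposition~\ref{prop:Econv} and Lemma~\ref{lm:roots}(d), also $\cE_{Y_L}(z_1)\mathscr C(\bz)\to\mathrm E_\h(z_1)\mathrm C(\bz)$ boundedly. Dominated convergence in \eqref{eq:BL} gives \eqref{eq:main}.\qed

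\section{Completion of the proof of Theorem~\ref{thm:main}: Arbitrary parameters}\label{sec:general}

We remove the three assumptions of Proposition~\ref{prop:generic} in turn.

\emph{The value at the origin.} By \eqref{eq:uc} there are integers $j=o(N)$ with $\h_L(-j/N)\to\h(0)$. The process $\sx_{k+j}(t)+\lfloor jL/N\rfloor$ is a PTASEP with initial profile $\h_L(\cdot-j/N)+O(1/\sigma)$. This profile still converges to $\h$, and now it also converges at $0$. Rewriting the events in terms of the new process changes $\alpha_{i,L}$ by $j/N$ and $\beta_{i,L}$ by $O(1/\sigma)$, which \eqref{eq:scaling} allows.

\emph{Distinct points.} The probability in \eqref{eq:main} is nonincreasing in each $k_i$. We can make the $k_i$ distinct by increasing each by at most $m$, and also by decreasing each by at most $m$. Both modifications satisfy \eqref{eq:scaling} with the same limits, and they bound the probability from below and from above.

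\emph{Generic parameters.} We use the continuity argument that~\cite{BLL} takes from~\cite[Appendix~A]{BL24}. Let $P_L$ be the joint distribution function of the variables $\sigma^{-1}(-\sx_{k_i}(t_i)+(1-2\rho)t_i+\alpha_{i,L}L)$, and let $P_L^i$ be its marginals. For $m=1$ all parameters are generic. So $P_L^i(b_L)\to\mathbb F^i(b):=\mathbb F_\h^{(1)}(b;(\alpha_i,\tau_i))$ whenever $b_L\to b$, and this forces $\mathbb F^i$ to be continuous.

Order the indices as in Definition~\ref{def:F}, and let $\bbeta_L:=(\beta_{i,L})_i$. We have $|P_L(\bbeta_L)-P_L(\bbeta')|\le\sum_i|P_L^i(\beta_{i,L})-P_L^i(\beta_i')|$. For generic $\bbeta'$ it follows that
\[
\limsup_{L\to\infty}\bigl|P_L(\bbeta_L)-\mathbb F_\h^{(m)}\bigl(\bbeta';(\alpha_i,\tau_i)_{i=1}^m\bigr)\bigr|\le\sum_{i=1}^m|\mathbb F^i(\beta_i)-\mathbb F^i(\beta_i')| .
\]
The right side tends to zero as $\bbeta'\to\bbeta$. Hence the limit in Definition~\ref{def:F} and the limit of $P_L(\bbeta_L)$ both exist, and they are equal. This proves Theorem~\ref{thm:main}.\qed

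\section{Proof of Theorem~\ref{thm:height}: The height function}\label{sec:height}

After adding $1$ to all heights if necessary, we may assume that $\mathsf H(x,t)\equiv x\pmod2$. The relation
\[
\sx_k(t)\ge x\iff\mathsf H(x,t)\ge x+2k,\qquad k,x\in\Z,
\]
then defines a PTASEP. Put $\alpha=-k/N$ and $b=(\alpha L-x)/\sigma$. At time zero, the relation for particle $k+1$ reads
\[
b\le\h_L(\alpha)\iff b\le\mathfrak H_L(\alpha-b\sigma/L).
\]
The points $(\alpha,b)$ form a lattice whose mesh tends to zero, and the shear $(\alpha,b)\mapsto(\alpha-b\sigma/L,b)$ tends to the identity on compact sets. Both profiles are linear between their mesh points. So their hypographs have the same limit points along every subsequence, and $\h_L\to\h$.

Replacing $x_i$ by $a_i:=\lfloor x_i\rfloor$ changes the rescaled height by $O(1/\sigma)$. The $i$th event in Theorem~\ref{thm:height} therefore lies between two events $\{\sx_{k_i}(t_i)\ge a_i\}$ with $k_i=\rho^2t_i-(\alpha_i+\beta_i\sigma/L)N+O(1)$. These satisfy \eqref{eq:scaling}, and Theorem~\ref{thm:main} applies.\qed

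\end{document}
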